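\documentclass[11pt]{article}

\usepackage{latexsym,amsfonts,amsmath,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{hypo}[lem]{Hypothesis}
\newcommand{\mcp}{\mathbb{P}}
\newcommand{\mce}{\mathbb{E}}
\newcommand{\mcn}{\mathbb{N}}
\newcommand{\mcr}{\mathbb{R}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ur}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Time reversal of interval fragmentations\\ and deterministic coalescence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fragmentation run backwards is known to be a coalescent with simple
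rules only in a few special cases. We show that such a duality holds in
general once the order of the fragments is recorded. Consider a
conservative self-similar interval fragmentation without erosion, with
index $\alpha$, whose dislocations produce a bounded number of pieces. We
prove that its present state determines its whole past if and only if
$\alpha\ge0$ and the dislocation measure is infinite. For $\alpha>0$ the
reversed process is then an explicit deterministic coalescent: in a local
time scale which can be read from the present state, a cluster of mass $m$
spreads at speed $m^{\alpha+\beta}$, and clusters merge when they touch.
The dislocation measure enters this rule only through its index $\beta$ and
one asymmetry coefficient, and it is subject to no regularity assumption.
As an application, we find when a single observation distinguishes a
dislocation measure from its finite perturbations.
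\end{abstract}

\bigskip
\noindent{\bf A.M.S. Classification.} 60 J 25, 60 G 09, 60 G 18.

\section{Introduction}

In a fragmentation, the pieces of an object break independently of each
other. In a coalescent, clusters merge according to a rule involving only
their current state. Reversing time turns splits into mergers, but the
rule that comes out usually depends on the whole law of the process and
cannot be written down. The exceptions are well known. Aldous and Pitman
\cite{AP} obtained the standard additive coalescent by reversing a
fragmentation of the Brownian tree. Ruelle's cascades reverse into the
coalescent of Bolthausen and Sznitman \cite{BS,Pitman,BP,BasRuelle}.
Bertoin and Goldschmidt \cite{BG} and Dong, Goldschmidt and Martin
\cite{DGM} found further examples built on Dirichlet and Poisson-Dirichlet
laws. Each of these dualities rests on exact distributional identities,
and the absence of a general theory is pointed out in \cite{Survey} and
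\cite{DGM}.

The examples above are usually stated for ranked masses or for
partitions. An interval fragmentation $(U(t),t\ge0)$, in the sense of
Bertoin \cite{B02}, is a decreasing family of open subsets of $]0,1[$, so
it also records the order of the fragments. Basdevant \cite{Bas} proved
that these processes correspond to fragmentations of the exchangeable
compositions of Gnedin \cite{Gnedin}, and described them by a dislocation
measure $\nu$ on open sets, two erosion coefficients and an index of
self-similarity $\alpha$. For $\alpha>0$, under a regular variation
hypothesis, she also computed the dimension $\beta$ of the closed set
$[0,1]\setminus U(t)$.

Our goal is to show that the order is enough to restore duality, with no
exact solvability. Suppose that $\alpha>0$, that no mass is lost, and that
$\nu$ is any infinite measure whose dislocations have a bounded number of
pieces. We construct from $U(t)$ alone a local time on its complement. Put
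each fragment on the real line at the position given by this local time,
and regard it as a droplet of length zero. Let each droplet of mass $m$
spread
$$\mbox{to the left at speed }\theta m^{\alpha+\beta}\quad\mbox{and to the
right at speed }(1-\theta)m^{\alpha+\beta},$$
and let droplets merge on contact. Here $\beta\in[0,1]$ measures the
abundance of small pieces under $\nu$, and $\theta\in[0,1]$ is the
proportion of them that fall on the left. Theorem \ref{main} states that
this deterministic system retraces the fragmentation exactly: two
fragments which were separated at time $t-a$ are reunited at time $a$.
Thus a two-parameter family of coalescents reverses all these
fragmentations, and everything else about $\nu$ is carried by the initial
condition. Together with a study of the case $\alpha\le0$, this gives
Theorem \ref{class}: for a bounded number of pieces, the present
determines the past if and only if $\alpha\ge0$ and $\nu$ is infinite.

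The closest earlier results concern the additive coalescent. Bertoin
\cite{B00,B01} and Miermont \cite{Mier} obtained fragmentations by adding a
varying drift to one random path. Bertoin \cite{Sticky} and Giraud
\cite{Giraud} related additive coalescence to deterministic particle
systems with random initial data, and Chassaing and Louchard \cite{CL},
Bertoin and Miermont \cite{BM} and Marckert and Varin \cite{MV} related it
to parking and dispersion on a circle. When $\alpha+\beta=1$, our droplets
form a continuous parking scheme of this kind. Those works use the
linearity of the dynamics or the exchangeability of the initial positions,
and neither is available here. The reconstruction of a tree from its
fragmentation, studied in \cite{BW,ADG,KT}, is a different problem, since
the whole history of the fragmentation is part of the data.

Sections \ref{frag} and \ref{drop} introduce the two processes. The local
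time is constructed in Section \ref{local} and the duality is proved in
Section \ref{link}. Section \ref{which} contains the classification and an
application to the identification of $\nu$. We finish with some examples,
among them the Brownian fragmentation and Ruelle's fragmentation.

\section{Interval fragmentations and their branches}\label{frag}

\subsection{Self-similar interval fragmentations}

Let $\ur$ be the set of open subsets of $]0,1[$. The lengths of the
components of a generic element of $\ur$ are denoted by
$s_1\ge s_2\ge\ldots$, and sums over $i$ involve only the nonzero ones. The
leftmost component of length $s_1$ is called the \emph{main piece}. In the
whole paper, $\nu$ is a nonzero measure on $\ur$ such that
$$\nu(\{]0,1[\})=0,\qquad\int(1-s_1)\,d\nu<\infty,\qquad
\sum_is_i=1\quad\nu\mbox{-a.e.},$$
and $(U(t),t\ge0)$ is the right-continuous interval fragmentation with
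dislocation measure $\nu$, index $\alpha\in\mcr$ and no erosion
\cite{B02,Bas}. It starts from $]0,1[$, its components evolve
independently, and a component $J$ is replaced by the increasing affine
image of $V$ in $J$ at rate $|J|^\alpha\nu(dV)$. Components are called
\emph{fragments}. We write $J\in U(t)$ when the interval $J$ is a fragment
at time $t$, and $J<z$, $J<J'$ when $J$ lies to the left of the point $z$
or of the interval $J'$.

For distinct fragments $I,I'\in U(t)$, let $\sigma(I,I')\in\,]0,t]$ be the
time of the dislocation which separated them. They lie in the same
fragment of $U(u)$ if and only if $u<\sigma(I,I')$.

For $p\ge0$, set
$$\kappa(p)=\int\Big(\sum_is_i^p-1\Big)d\nu,\qquad
\beta=\inf\{p\ge0:\kappa(p)<\infty\}\in[0,1].$$
Note that $\kappa(p)$ is finite if and only if
$\int\sum_{i\ge2}s_i^p\,d\nu$ is finite. Our positive results hold under the
following assumption.

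\begin{hypo}\label{hyp}
There exist $q\in[0,1[$ and $C_0<\infty$ such that $\kappa(q)=\infty$ and
$\sum_is_i^q\le C_0$, $\nu$-a.e.
\end{hypo}

For $q=0$, this says exactly that $\nu$ is infinite and that the number of
pieces is bounded. In particular every infinite binary measure is allowed.
With $q>0$, dislocations may have infinitely many pieces. In all cases the
hypothesis implies that $\nu$ is infinite, that $q\le\beta$, and that $s_1$
is bounded away from $0$, because $1\le s_1^{1-q}\sum_is_i^q$.

Suppose that $\alpha\ge0$. We use the description of the tagged fragment
given in \cite{B02,Book}. The length $\chi(t)$ of the fragment containing an
independent uniform point is $e^{-\xi}$ run with a clock of speed
$\chi^\alpha\le1$, where $\xi$ is a subordinator with no drift, no killing
and L\'evy measure $\int\sum_is_i\delta_{-\log s_i}\,d\nu$. Hence $U(t)$ has
full Lebesgue measure, and
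\begin{equation}\label{moment}
\mce\sum_{J\in U(t)}|J|^p\le e^{t\kappa(p)}\qquad(0<p\le1).
\end{equation}
When $\alpha=0$, there is equality for every $p$ with $\kappa(p)<\infty$. By
Fubini's theorem, we can also fix a countable dense set
$\cD\subset\,]0,1[$ which is a.s. contained in $U(t)$ for every $t$.

\begin{lem}\label{mean}
Let $\alpha\ge0$, and let $f\ge0$ be locally Lipschitz on $]0,1]$, with
$f(x)/x$ nonincreasing. Set
$\cG f(x)=x^\alpha\int(\sum_if(xs_i)-f(x))\,d\nu$. Then
$$\mce\sum_{J\in U(t)}f(|J|)=f(1)+\int_0^t\mce\sum_{J\in U(u)}\cG f(|J|)\,du.$$
\end{lem}

Proof. The left side is the mean of $f(\chi(t))/\chi(t)$. This process is
nondecreasing and increases only by jumps, so the compensation formula
applies. $\Box$

\subsection{Decomposition into branches}

In this subsection, $\alpha\ge0$ and Hypothesis \ref{hyp} holds. We use the
usual device of following the locally largest fragment (see for instance
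\cite{BCK}).

\begin{defi}
The root branch starts from $]0,1[$ at time $0$ and follows the main piece
at each dislocation. Each of the other pieces starts a new branch, which
is a left or right child of the root according to its position with
respect to the main piece. The children of a child are defined in the same
way, and so on.

For a branch $P$, we denote by $b_P$ its birth time, by $P(u)$ its fragment
at time $u\ge b_P$, and we set $x_P=|P(b_P)|$. We write $H\succ P$ if $H$ is
a strict descendant of $P$.
\end{defi}

Given a branch and the birth times and intervals of its children, these
children start independent fragmentations. Up to a null set,
$P(u)\setminus P(u')$ is the union of the birth intervals of the children
of $P$ born in $]u,u']$. The process $\log(x_P/|P(b_P+\cdot)|)$ is a
driftless subordinator $\zeta$ with L\'evy measure
$\nu(-\log s_1\in\cdot)$, run at speed at most $x_P^\alpha\le 1$. Since
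$\zeta$ has bounded jumps, it has all exponential moments. A uniform point
changes branch at rate at most $\int(1-s_1)\,d\nu$, so a.s. every fragment
at every time belongs to a branch.

When a time $t$ is fixed, we consider only the branches with $b_P\le t$,
and we set
$$I_P=P(t),\qquad l_P=|I_P|,\qquad r_P=x_P/l_P\ge1.$$
A \emph{subtree} is a set of branches which contains the root and the
ancestors of each of its elements.

\begin{lem}\label{sum}
Almost surely, for all $t,C,k>0$,
$$\sum_Hx_H\prod_{P\prec H}\big(Cr_P^k\big)<\infty.$$
\end{lem}

Proof. The sum increases with $t$, $C$ and $k$, so we may fix them. Let
$R=\mce e^{k\zeta(t)}$. Consider a branch $P$ started at time $0$ from a
length $x\le1$, and put $r(u)=x/|P(u)|$. If it dislocates at time
$u\le a\le t$, the new children have total length at most $x(1-s_1)$, and
$r(a)$ is the product of $r(u-)$, $s_1^{-1}$ and $r(a)/r(u)$. The first
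factor has $k$-th moment at most $R$, and so has the third one given the
past. By the compensation formula, for every measurable $g\ge0$,
$$\mce\Big[Cr(a)^k\sum_{Q\ \mathrm{child},\ b_Q\le a}x_Q\,g(a-b_Q)\Big]\le
C'x\int_0^ag(u)\,du,$$
where $C'=CR^2\int s_1^{-k}(1-s_1)\,d\nu<\infty$. By induction, with initial
length $x$ and horizon $a$, the branches $H$ of generation $n$ contribute at
most $x(C'a)^n/n!$ to the mean of the sum. $\Box$

\section{The droplet coalescent}\label{drop}

Fix $\gamma>0$ and $\theta\in[0,1]$. A \emph{configuration} is a countable
totally ordered set of particles, each having a positive mass and a
position in $\mcr$, such that the position is a nondecreasing function of
the particle.

\begin{defi}
Let $F$ be a finite set of particles. At time $0$, each of them occupies
the closed interval, called a droplet, which is reduced to its position.
The particles in a droplet form a cluster. If their total mass is $m$, the
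left end of the droplet moves to the left at speed $\theta m^\gamma$ and its
right end moves to the right at speed $(1-\theta)m^\gamma$. Droplets which
meet are replaced at once by their union. For $i,j\in F$, let $T_F(i,j)$ be
the first time at which $i$ and $j$ are in the same cluster.

The $(\gamma,\theta)$-droplet coalescent of the whole configuration is given
by the coalescence times
$$T(i,j)=\inf\{T_F(i,j):F\mbox{ finite},\ i,j\in F\}.$$
\end{defi}

Number the particles of $F$ from $1$ to $k$ in increasing order. Let
$\ell_j$ be the distance between $j$ and $j+1$, let $T_j=T_F(j,j+1)$, and let
$m_j(\tau)$ be the mass of the cluster of $j$ at time $\tau$. By definition,
\begin{equation}\label{gapF}
\ell_j=\int_0^{T_j}\big((1-\theta)m_j(\tau)^\gamma+\theta
m_{j+1}(\tau)^\gamma\big)\,d\tau.
\end{equation}

\begin{lem}\label{compare}
Let $A_1,\ldots,A_{k-1}\ge0$, and let $\Pi(\tau)$ be the partition of $F$
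obtained by joining $j$ and $j+1$ whenever $A_j\le\tau$. Let $M_1,\ldots,M_k$
be measurable functions such that, for a.e. $\tau\le\max_iA_i$, $M_j(\tau)$
is at least the mass of the block of $\Pi(\tau)$ containing $j$. If
$$\ell_j\ge\int_0^{A_j}\big((1-\theta)M_j(\tau)^\gamma+\theta
M_{j+1}(\tau)^\gamma\big)\,d\tau\qquad(1\le j<k),$$
then $T_j\ge A_j$ for every $j$.
\end{lem}

Proof. Otherwise, among the indices with $T_j<A_j$, take one for which
$T_j$ is smallest. For $\tau<T_j$, the inequality $T_i\le\tau$ implies
$A_i\le\tau$, so $m_i(\tau)\le M_i(\tau)$ a.e. for all $i$. Since the $M_i$ are
positive and $T_j<A_j$, (\ref{gapF}) contradicts the assumption. $\Box$

\medskip

If $F\subset F'$, the lemma applies to the coalescence times and cluster
masses of the system $F'$, and gives $T_{F'}\le T_F$. Hence $T$ is the
decreasing limit of $T_F$ along any increasing sequence of finite sets
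which exhausts the configuration.

\section{Local time of an interval fragmentation}\label{local}

In this section and the next one, Hypothesis \ref{hyp} holds and
\begin{equation}\label{range}
\alpha>0,\qquad\mbox{or}\qquad\alpha=0\mbox{ and }\kappa(\beta)<\infty.
\end{equation}
We set
$$\gamma=\alpha+\beta,\qquad
\rho(a)=\begin{cases}1&\mbox{if }\alpha>0,\\ e^{a\kappa(\beta)}&\mbox{if }\alpha=0,\end{cases}
\qquad\Theta(a)=\int_0^a\rho(u)\,du.$$
If $\kappa(\beta)<\infty$, then $\beta>q\ge0$. So in both cases $\gamma>0$
and $\kappa(\gamma)<\infty$, and by (\ref{moment}) the variable
$$\Lambda(t)=\int_0^t\rho(t-u)\sum_{J\in U(u)}|J|^\gamma\,du$$
is integrable.

For $\alpha>0$ and under a regular variation hypothesis, Bertoin \cite{B04}
obtained this functional as the limit of the normalized number of small
fragments. We need to locate the small fragments as well, and to do
without regular variation. We follow the idea of Patterson \cite{Pat} of
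normalizing a series near its critical exponent, after a modification if
it converges there. Our modification uses truncated submultiplicative
weights, in the spirit of Foss and Korshunov \cite{FK}.

\subsection{Weights for the small fragments}

For large $n$, define a function $f_n$ on $]0,1]$ as follows.
\begin{itemize}
\item If $\kappa(\beta)=\infty$, let $p_n\in\,]\beta,1[$ solve
$\kappa(p_n)=n$, so that $p_n\downarrow\beta$, and set
$f_n(x)=x^{p_n}/n$.
\item If $\kappa(\beta)<\infty$, set
$f_n(x)=nx^\beta\big(\min(x^{-1/n^2},C_n)-1\big)$, where $C_n>1$ is chosen
so that $k_n:=\int\sum_if_n(s_i)\,d\nu$ equals $1$. This is possible: the
integral is finite and continuous in $C_n$, vanishes for $C_n=1$, and tends
to infinity with $C_n$ because $\kappa(\beta-1/n^2)=\infty$.
\end{itemize}
Let $Y_n=\sum_{i\ge2}f_n(s_i)$, and let $Y_n^l$ be the part of this sum
which comes from the pieces to the left of the main piece.

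\begin{lem}\label{weights}
The following properties hold.
\begin{itemize}
\item[(a)] $f_n$ is nonnegative and locally Lipschitz, $f_n(x)/x$ is
nonincreasing, and $f_n(1)\to0$.
\item[(b)] If $p>\beta$ and $n$ is large, $f_n(xy)\ge x^pf_n(y)$ for all
$x,y\in\,]0,1]$.
\item[(c)] $\int Y_n\,d\nu\to1$ and $\|Y_n\|_{L^\infty(\nu)}\to0$.
\item[(d)] If $\kappa(\beta)=\infty$, then
$\cG f_n(x)\le(1+o(1))x^\gamma$. If $\kappa(\beta)<\infty$, then
$f_n(x)\le o(1)x^p$ for each $p<\beta$, and
$$\cG f_n(x)\le(\kappa(\beta)+o(1))\,x^\alpha f_n(x)+(1+o(1))\,x^\gamma.$$
The terms $o(1)$ do not depend on $x$.
\end{itemize}
\end{lem}

Proof. Properties (a) and (b) are clear. If $\kappa(\beta)=\infty$, then (c)
and (d) follow from $Y_n\le C_0/n$, from
$n\int Y_n\,d\nu=\kappa(p_n)+O(1)$, and from
$\cG f_n(x)=\kappa(p_n)x^{\alpha+p_n}/n$.

Suppose that $\kappa(\beta)<\infty$. We have
$f_n(x)\le n^{-1}x^{\beta-1/n^2}\log(1/x)$. This gives $f_n(x)\le o(1)x^p$
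for $p<\beta$, and the choice $p=q$ gives $Y_n\le o(1)C_0$. It also gives
$\int f_n(s_1)\,d\nu\to0$, whence (c). Finally, the function
$F_n(x)=x^\beta+f_n(x)/n=x^\beta\min(x^{-1/n^2},C_n)$ satisfies
$F_n(xy)\le F_n(x)F_n(y)$. Therefore
$\cG F_n(x)\le x^\alpha F_n(x)(\kappa(\beta)+k_n/n)$. Subtracting
$\kappa(\beta)x^\gamma$ and multiplying by $n$, we get
$$\cG f_n(x)\le(\kappa(\beta)+k_n/n)\,x^\alpha f_n(x)+k_nx^\gamma.\quad\Box$$

From now on, $n$ runs through a subsequence along which the limit
$$\theta=\lim\int Y_n^l\,d\nu\in[0,1]$$
exists. Any such subsequence can be used.

\subsection{Construction of the local time}

For $z\in U(u)$, let $I_z(u)$ be the fragment containing $z$.

\begin{prop}\label{loc}
Along a deterministic subsequence, almost surely, for all $t\ge0$ and all
$z\in U(t)$, the sums $N_n(t,z)=\sum_{J\in U(t),\,J<z}f_n(|J|)$ converge to
\begin{equation}\label{L}
L_t(z)=\int_0^t\rho(t-u)\Big(\sum_{J\in U(u),\,J<z}|J|^\gamma+
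\theta\,|I_z(u)|^\gamma\Big)du.
\end{equation}
\end{prop}

We call $L_t$ the \emph{local time} of $U(t)$. It is constant on each
fragment $I\in U(t)$, and we denote its value by $L_t(I)$. The point of the
proposition is that $L_t$ is a function of $U(t)$, although (\ref{L})
involves the whole past.

\medskip

Proof. Fix $t>0$ and $z\in\cD$. We bound the total weight from above in
mean, and the weight on each side of $z$ from below in probability.

\smallskip

\emph{Upper bound.} Let $h_n(t)=\mce\sum_{J\in U(t)}f_n(|J|)$, which is
locally bounded in $t$ by (\ref{moment}). We claim that
\begin{equation}\label{upper}
\limsup h_n(t)\le\mce\Lambda(t).
\end{equation}
We combine Lemma \ref{mean} with Lemma \ref{weights}(d). If
$\kappa(\beta)=\infty$, the claim is immediate. If $\kappa(\beta)<\infty$ and
$\alpha>0$, choose $p\in\,]0,\beta[$ with $\alpha+p>\beta$. The additional
term is then at most $o(1)x^{\alpha+p}$, and its contribution vanishes by
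(\ref{moment}). If $\alpha=0$, we obtain
$$h_n(t)\le\int_0^t\Big((\kappa(\beta)+o(1))h_n(u)+(1+o(1))e^{u\kappa(\beta)}\Big)du,$$
and Gronwall's lemma gives
$\limsup h_n(t)\le te^{t\kappa(\beta)}=\mce\Lambda(t)$.

\smallskip

\emph{Lower bound.} Decomposing (\ref{L}) along branches, we have
\begin{equation}\label{Lbranch}
L_t(z)=\sum_P\int_{b_P}^t\rho(t-u)\,|P(u)|^\gamma\,\omega_P(u)\,du,
\end{equation}
where $\omega_P(u)=\theta\un_{\{\inf P(u)<z\}}+(1-\theta)\un_{\{\sup P(u)\le z\}}$.
Let $p>\beta$. For a child $Q$ of a branch $P$, set
$$s_Q=\frac{x_Q}{|P(b_Q-)|},\qquad
W_Q=\sum_{J\in U(t),\,J\subset Q(b_Q)}\Big(\frac{|J|}{x_Q}\Big)^p.$$
By Lemma \ref{weights}(b), for large $n$,
\begin{equation}\label{child}
\sum_{J\in U(t),\,J\subset Q(b_Q)}f_n(|J|)\ge f_n(s_Q)\,|P(b_Q-)|^p\,W_Q.
\end{equation}

Let $\varepsilon>0$. For every $p$ close enough to $\beta$, there is
$K<\infty$ such that, for all small $\eta>0$,
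\begin{equation}\label{W}
\mce[W_Q\wedge K\mid b_Q,x_Q]\ge(1-\varepsilon)\rho(t-b_Q)\quad\mbox{on }
\{x_Q<\eta\}.
\end{equation}
Indeed, if $\alpha>0$, then $W_Q\ge r_Q^{-p}$, which is stochastically larger
than $e^{-p\zeta(\eta^\alpha t)}$. If $\alpha=0$, then $W_Q$ has the law of
$\sum_{J\in U(a)}|J|^p$ with $a=t-b_Q$. These sums are monotone in
$a\in[0,t]$, hence uniformly integrable, and their means $e^{a\kappa(p)}$
tend to $\rho(a)$ uniformly as $p\downarrow\beta$.

Label the branches by finite words, ranking the children of each branch by
their length at birth, and fix one branch $P$. Say that a child $Q$ is
\emph{selected} if $s_Q<\eta$ and either $Q$ is a left child with
$\inf P(b_Q-)<z$, or $Q$ is a right child with $\sup P(b_Q-)\le z$. We have
\begin{equation}\label{lln}
\sum_{Q\ \mathrm{selected}}f_n(s_Q)|P(b_Q-)|^p\rho(t-b_Q)\longrightarrow
\int_{b_P}^t\rho(t-u)|P(u)|^{\alpha+p}\omega_P(u)\,du
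\end{equation}
in probability. To see this, note that $\nu(s_2\ge\eta)<\infty$, so by
Lemma \ref{weights}(c) the pieces of relative length at least $\eta$
contribute $o(1)$ to $\int Y_n\,d\nu$. By the definition of $\theta$, the
compensator of the left side thus converges to the right side. The
compensated sum has second moment $O(\int Y_n^2\,d\nu)=o(1)$.

Given the branch $P$ and its dislocations, the variables $W_Q$ are
independent. The conditional variance of
$$\sum_{Q\ \mathrm{selected}}f_n(s_Q)|P(b_Q-)|^p\,(W_Q\wedge K)$$
is at most $K^2\sum_Qf_n(s_Q)^2$, whose mean tends to $0$. By (\ref{W}),
this sum is therefore at least $1-\varepsilon$ times the right side of
(\ref{lln}), up to an error which vanishes in probability. All selected
children lie to the left of $z$, except perhaps those born at the single
instant when $\inf P$ jumps over $z$. The latter contribute at most
$K\|Y_n\|_{L^\infty(\nu)}\to0$.

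Now apply this to the branches labelled by a fixed finite subtree. With
probability tending to $1$ as $\eta\to0$, none of them is selected, and then
all their selected children have disjoint birth intervals. We add the
inequalities (\ref{child}), and let successively $n\to\infty$, $\eta\to0$,
$p\downarrow\beta$ and $\varepsilon\to0$. Finally we let the subtree grow. By
(\ref{Lbranch}),
\begin{equation}\label{lower}
(L_t(z)-N_n(t,z))^+\longrightarrow0\quad\mbox{in probability},
\end{equation}
and also in $L^1$, since $L_t(z)\le\Lambda(t)$.

\smallskip

\emph{Conclusion.} The same argument applies to the fragments to the right
of $z$, with $\Lambda(t)-L_t(z)$ in place of $L_t(z)$. Together with
(\ref{upper}), it gives $\limsup\mce N_n(t,z)\le\mce L_t(z)$. With
(\ref{lower}), this shows that $N_n(t,z)\to L_t(z)$ in $L^1$.

Choose a subsequence along which the convergence is almost sure for all
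rational $t$ and all $z\in\cD$. The sum $N_n(t,z)$ is nondecreasing in $t$,
because $f_n(x)/x$ is nonincreasing and no mass is lost. Since $L_t(z)$ is
continuous in $t$, the convergence extends to all $t$. It extends to all
$z\in U(t)$ because every fragment meets $\cD$. $\Box$

\section{Duality between interval fragmentations and droplet
coalescents}\label{link}

Everything is now in place for the main result.

\begin{theo}\label{main}
Assume Hypothesis \ref{hyp} and (\ref{range}). Almost surely, the following
holds for every $t>0$. Regard each fragment $I\in U(t)$ as a particle with
mass $|I|$ and position $L_t(I)$, and run the
$(\alpha+\beta,\theta)$-droplet coalescent from this configuration. Then, for
all distinct $I,I'\in U(t)$,
$$T(I,I')=\Theta\big(t-\sigma(I,I')\big).$$
In particular $T(I,I')=t-\sigma(I,I')$ when $\alpha>0$.
\end{theo}

The proof takes up the rest of this section. It is deterministic, and uses
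only formula (\ref{L}), the finiteness of $\Lambda(t)$, the decomposition
into branches and Lemma \ref{sum}. We fix $t$ and set
$$A(I,I')=\Theta(t-\sigma(I,I')),\qquad
V(\tau)=U(t-\Theta^{-1}(\tau))\quad(0\le\tau\le\Theta(t)).$$
Let $M_I(\tau)$ be the length of the fragment of $V(\tau)$ which contains
$I$. For $I<I'$, formula (\ref{L}) gives
\begin{equation}\label{gap}
L_t(I')-L_t(I)=\int_0^{A(I,I')}\Big((1-\theta)M_I(\tau)^\gamma+\theta
M_{I'}(\tau)^\gamma+\sum_{J\in V(\tau),\,I<J<I'}|J|^\gamma\Big)d\tau.
\end{equation}
Applying Lemma \ref{compare} to the consecutive elements of a finite set $F$
of fragments, we get
\begin{equation}\label{easy}
T_F\ge A,\qquad\mbox{hence}\qquad T\ge A.
\end{equation}

Identity (\ref{gap}) says that the reversed fragmentation is one solution
of the droplet dynamics with infinitely many particles. It remains to show
that finite systems converge to this solution. The difficulty is that a
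missing particle delays a merger, a late merger slows down the resulting
droplet, and these errors pass through arbitrarily many scales.

\subsection{The case $\alpha+\beta\le1$}

Here the subadditivity of $m\mapsto m^\gamma$ prevents errors from growing.
Let $F=\{I_1<\cdots<I_k\}$. Let $\lambda_j(\tau)$ be the length which is still
uncovered at time $\tau$ between $I_j$ and $I_{j+1}$ in the system $F$. Let
$\lambda_j^*(\tau)$ be the part of the integral (\ref{gap}) for $I_j,I_{j+1}$
which comes from times larger than $\tau$. Thus
$\lambda_j(0)=\lambda_j^*(0)$. By (\ref{easy}), for a.e. $\tau$ each cluster of
the system $F$ is contained in a fragment of $V(\tau)$. It follows that
$\lambda_j\ge\lambda_j^*$.

For a cluster or a fragment $B$, set
$$w(B)=(1-\theta)\un_{\{B<I_k\}}+\theta\un_{\{I_1<B\}}.$$
The sum $\sum_j\lambda_j$ decreases at rate $\sum_Bw(B)m(B)^\gamma$, where $B$
runs through the clusters and $m(B)$ is the mass of $B$. The sum
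$\sum_j\lambda_j^*$ decreases at rate at most
$\sum_{J\in V(\tau)}w(J)|J|^\gamma$. If $B\subset J$, then $w(B)\ge w(J)$.
Writing $O_F=I_1\cup\cdots\cup I_k$, we obtain for a.e. $\tau\le\Theta(t)$
$$\frac{d}{d\tau}\sum_j(\lambda_j-\lambda_j^*)\le\sum_{J\in V(\tau)}w(J)
\Big(|J|^\gamma-\sum_{B\subset J}m(B)^\gamma\Big)\le\sum_{J\in V(\tau)}
|J\setminus O_F|^\gamma.$$
Let $\varepsilon_F$ be the integral of the last sum over $[0,\Theta(t)]$.
Since $\Lambda(t)<\infty$, dominated convergence shows that
$\varepsilon_F\to0$ as $F$ exhausts the fragments of $U(t)$.

Take $I<I'$ in $F$. At time $A(I,I')$, the $\lambda_j^*$ between $I$ and $I'$
vanish, so the uncovered length between these particles is at most
$\varepsilon_F$. Until they coalesce, this length decreases at rate at least
$\min(|I|,|I'|)^\gamma$. Hence
$$T_F(I,I')\le A(I,I')+\varepsilon_F\min(|I|,|I'|)^{-\gamma},$$
and $T\le A$. $\Box$

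\subsection{The case $\alpha+\beta>1$}

Now errors can be amplified. We show that the amplification along a branch
$P$ is at most a constant times a power of $r_P$, which Lemma \ref{sum} can
absorb. In this case $\alpha>0$, so $\Theta(a)=a$. Exchanging left and right
if necessary, we assume that $\theta<1$. Let $c$ be the smallest nonzero
number among $\theta$ and $1-\theta$.

\medskip

\emph{Territories.} For a branch $P$, set $a_P=t-b_P$, $y_P=L_t(I_P)$, and
$M_P(a)=|P(t-a)|$ for $0\le a\le a_P$. Then $l_P\le M_P\le x_P$. Up to a null
set, $P(t-a)$ consists of $I_P$ and the birth intervals of the children $Q$
with $a_Q<a$. Since $\gamma>1$,
$$\Lambda_P:=\sum_{H\succeq P}\int_0^{a_H}M_H(a)^\gamma\,da\le t\,x_P^\gamma.$$
For $0\le a\le a_P$, define
\begin{align*}
d_P(a)&=y_P+(1-\theta)\int_0^aM_P^\gamma+\sum_{Q\ \mathrm{right\ child},\ a_Q<a}\Lambda_Q,\\
g_P(a)&=y_P-\theta\int_0^aM_P^\gamma-\sum_{Q\ \mathrm{left\ child},\ a_Q<a}\Lambda_Q.
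\end{align*}
The \emph{territory} of $P$ is the interval $\cT_P=[g_P(a_P),d_P(a_P)]$, of
length $\Lambda_P$. Its \emph{track} is the union of the ranges of $g_P$ and
$d_P$. The part of the track with parameter in $[a,a']$ has measure
$\int_a^{a'}M_P^\gamma$.

Let $Q$ be a right child of $P$, and apply (\ref{gap}) to $I_P<I_Q$. The
fragments between them descend from the right children of $P$ born after
$Q$, from the right children $Q'$ of $P$ born together with $Q$ and to its
left, and from the left children of $Q$. Hence
$\inf\cT_Q=d_P(a_Q)+\sum_{Q'}\Lambda_{Q'}$. The analogous identity holds for
left children. So the territories of the children of $P$ are arranged in
the order of their birth intervals, without overlap. Those of the children
born at time $t-a$ fill the jumps of $g_P$ and $d_P$ at $a$, up to a null
set. In particular, for any two branches $Q$ and $H$,
\begin{equation}\label{interior}
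y_Q\mbox{ is not interior to }\cT_H\mbox{ unless }Q\succeq H.
\end{equation}

\medskip

\emph{Delays and missing masses.} Let $\cF$ be a finite subtree, and let
$\partial\cF$ be the set of branches outside $\cF$ whose parent is in $\cF$.
We run the finite system $F=\{I_P:P\in\cF\}$ during $[0,t]$. Below, sums over
branches are restricted to $\cF\cup\partial\cF$. Note that a point of the line
is swept at most once by the end of a droplet, and that a moving end spends
no time in a null set.

For $P\in\cF$, let $B_P(\tau)$ be the cluster of $I_P$ at time $\tau$,
identified with the union of its fragments. Let
$$\varphi_P(\tau)=\sup\{a\le\tau\wedge a_P:\ d_P(a)\mbox{ and }g_P(a)
\mbox{ lie in the droplet of }B_P(\tau)\},$$
where the condition on $g_P(a)$ is omitted if $\theta=0$. Thus $\varphi_P$ is
the minimum of $\tau$, of the inverse of $d_P$ at the right end of the
droplet and, if $\theta>0$, of the inverse of $g_P$ at its left end. These
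inverses, extended by the value $a_P$ outside $\cT_P$, are Lipschitz. So
$\varphi_P$ is nondecreasing, and Lipschitz between finitely many jumps. Set
$$\Delta_P(\tau)=\big|P(t-\varphi_P(\tau))\setminus B_P(\tau)\big|,\qquad
v_P=\int_0^t\Delta_P(\tau)\,d\tau,$$
$$\delta_P=\int_0^t(1-\varphi_P'(\tau))^+\un_{\{\varphi_P(\tau)<a_P\}}\,d\tau,
\qquad e_P=v_P+x_P\delta_P.$$
The number $\delta_P$ bounds the delay of the droplet:
\begin{equation}\label{delay}
\varphi_P(\tau)\ge(\tau-\delta_P)\wedge a_P\qquad(0\le\tau\le t).
\end{equation}
For $H\in\partial\cF$, we set $B_H=\emptyset$, $\delta_H=t$ and $e_H=tx_H$.

Define the \emph{zone} $Z_H$ to be the track of $H$ if $H\in\cF$, and its
whole territory if $H\in\partial\cF$. The territory of
$Q\in\cF\cup\partial\cF$ is covered, up to a null set, by the zones $Z_H$
with $H\succeq Q$. For every $H\in\cF\cup\partial\cF$ we have
\begin{gather}
\int_{a_H}^t|H(b_H)\setminus B_H(\tau)|\,d\tau\le e_H,\label{late1}\\
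\mbox{the length swept in }Z_H\mbox{ after time }a_H\mbox{ is at most }
x_H^\gamma\delta_H\le x_H^{\gamma-1}e_H.\label{late2}
\end{gather}
Both are clear for $H\in\partial\cF$. For $H\in\cF$ they follow from
(\ref{delay}): we have $\varphi_H(\tau)=a_H$ for $\tau\ge a_H+\delta_H$, and at
time $a_H$ almost all of the track with parameter less than $a_H-\delta_H$ is
already covered.

\begin{lem}\label{step1}
For $P\in\cF$, $\quad\displaystyle x_P\delta_P\le\gamma r_Pv_P+
c^{-1}r_P^\gamma\sum_{H\succ P}e_H.$
\end{lem}

Proof. For a.e. $\tau$ with $\varphi_P(\tau)<a_P$, the derivative of
$\varphi_P$ is that of a term which attains the minimum. If this term is
$\tau$, the derivative is $1$. Otherwise it corresponds to a moving end of
the droplet of $B_P(\tau)$, and there are two cases.

Suppose that this end is on the track of $P$. Let $m$ be the mass of
$B_P(\tau)$ and $M=M_P(\varphi_P(\tau))$. Since $m\ge M-\Delta_P(\tau)$, we have
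a.e.
$$\varphi_P'(\tau)=(m/M)^\gamma\ge1-\gamma\Delta_P(\tau)/l_P.$$
These times contribute at most $\gamma v_P/l_P$ to $\delta_P$.

In the other case the end is, for a.e. $\tau$, in the territory of a child
$Q$ with $a_Q=\varphi_P(\tau)\le\tau$, and thus in a zone $Z_H$ with
$H\succ P$ and $a_H\le\tau$. Its speed is at least $c\,l_P^\gamma$. By
(\ref{late2}), these times have total measure at most
$c^{-1}l_P^{-\gamma}\sum_{H\succ P}x_H^{\gamma-1}e_H$. We multiply by $x_P$ and
use $x_H\le x_P$. $\Box$

\medskip

Let $w_H=r_H^\gamma$ for $H\in\cF$, and $w_H=1$ for $H\in\partial\cF$.

\begin{lem}\label{step2}
For $P\in\cF$, $\quad\displaystyle v_P\le3\sum_{H\succ P}w_He_H.$
\end{lem}

Proof. Almost every point counted in $\Delta_P(\tau)$ belongs to the birth
interval of a child $Q$ with $a_Q<\varphi_P(\tau)\le\tau$. By (\ref{late1}), the
points which are not in $B_Q(\tau)$ contribute at most $\sum_Qe_Q$ to $v_P$.
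The others belong to a cluster $B=B_Q(\tau)$ different from $B_P(\tau)$, with
$Q\in\cF$. This cannot happen if $\theta>0$ or if $Q$ is a right child, since
$y_Q$ then lies in the droplet of $B_P(\tau)$ by the definition of
$\varphi_P$.

So let $\theta=0$, and let $Q$ be a left child. The right end $y$ of the
droplet of $B$ satisfies $y_Q<y<y_P$, and moves at speed $m^\gamma$, where $m$
is the mass of $B$. As $g_P$ now moves only by jumps, for a.e. $\tau$ the
point $y$ is in the territory of a child $Q'$ of $P$ with $a_{Q'}\le a_Q$.
Hence, for a.e. $\tau$, it is in a zone $Z_H$ with $H\succ P$ and
$a_H\le\tau$, and it is interior to $\cT_H$. We charge the mass $m$ to this
zone, and bound the time integral of the total charge of each zone.

Suppose that $H\in\cF$. The left part of its track is null, so we may assume
that $y>y_H$. Either $H=Q$, or $Q$ does not descend from $H$, in which case
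(\ref{interior}) and $y_Q<y$ give $y_Q\le\inf\cT_H\le y_H$. In both cases the
droplet of $B$ contains $y_H$. Thus $m\ge l_H$, that is,
$m\le l_H^{1-\gamma}m^\gamma$. Since $m^\gamma$ is the speed at which $Z_H$ is
being swept, (\ref{late2}) bounds the integrated charge by
$r_H^{\gamma-1}e_H$.

Suppose that $H\in\partial\cF$. By (\ref{interior}), no particle of $F$ is
interior to $\cT_H$, so at most one droplet at a time has its right end
there. We use $m\le x_H+x_H^{1-\gamma}m^\gamma$. By (\ref{late2}), the
integrated charge is at most $tx_H+e_H=2e_H$. $\Box$

\medskip

\emph{End of the proof of Theorem \ref{main}.} Let
$S_P=\sum_{H\succeq P}w_He_H$. The two lemmas give a constant $C$, depending
only on $\gamma$ and $\theta$, such that
$$S_P\le Cr_P^{2\gamma}\sum_{Q\ \mathrm{child\ of}\ P}S_Q\qquad(P\in\cF).$$
Since $S_H=tx_H$ on $\partial\cF$, iteration yields
$$S_{\mathrm{root}}\le t\sum_{H\in\partial\cF}x_H\prod_{P\prec H}
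\big(Cr_P^{2\gamma}\big).$$
By Lemma \ref{sum}, the right side tends to $0$ as $\cF$ increases to the set
of all branches. Hence $\delta_P\to0$ and $v_P\to0$ for each $P$.

Let $Q\in\cF$ be a child of $P$. If $a_Q+\delta_P<\tau\le t$, then
$\varphi_P(\tau)>a_Q$ by (\ref{delay}). If moreover $\tau<T_F(I_P,I_Q)$, then
$\Delta_P(\tau)\ge l_Q$. Therefore
$$T_F(I_P,I_Q)\wedge t\le a_Q+\delta_P+v_P/l_Q.$$
As $a_Q<t$, we get $T(I_P,I_Q)\le a_Q$. Finally, two fragments $I,I'\in U(t)$
are joined by a finite path in the tree of branches, and along this path
every child $Q$ satisfies $b_Q\ge\sigma(I,I')$. Since being in the same
cluster is a transitive relation, $T(I,I')\le t-\sigma(I,I')$. With
(\ref{easy}), the theorem is proved. $\Box$

\section{Recovering the past from the present}\label{which}

\subsection{The remaining homogeneous case}

When $\alpha=0$ and $\kappa(\beta)=\infty$, old parts of the fragmentation
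contain so many more small fragments than young ones that separation times
can be read directly. Recall that $\kappa(p_n)=n$.

\begin{prop}\label{hom}
Assume Hypothesis \ref{hyp}, $\alpha=0$ and $\kappa(\beta)=\infty$. Almost
surely, for all $t>0$ and all fragments $I<I'$ of $U(t)$,
$$t-\sigma(I,I')=\limsup_{n\to\infty}\frac1n\log^+\sum_{J\in U(t),\,I<J<I'}|J|^{p_n}.$$
\end{prop}

Proof. Take $I=I_z(t)$ and $I'=I_{z'}(t)$ with $z<z'$ in $\cD$, and let
$\sigma$ be the time at which $z$ and $z'$ are separated. The right side is
nonnegative and nondecreasing in $t\ge\sigma$, so it suffices to consider
rational $t>\sigma$.

For rational $u<t$ and $J\in U(u)$, let $S_n(J)$ be the sum of the $p_n$-th
powers of the lengths of the fragments of $U(t)$ inside $J$. Given $U(u)$,
its mean is $|J|^{p_n}e^{n(t-u)}$. By Markov's inequality and the
Borel-Cantelli lemma, $\limsup n^{-1}\log S_n(J)\le t-u$ a.s. Taking
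$J=I_z(u)$ and $u\uparrow\sigma$ gives the upper bound.

For the lower bound, consider the nondecreasing process
$X(a)=\sum_{J\in U(a)}|J|^{p_n}$. The sum of its jumps at dislocations up to
time $a$ has mean $\int_0^ane^{nu}du=\mce X(a)-1$, so $X$ increases only
through these jumps. The martingale $e^{-na}X(a)$ thus has finite
variation, and its quadratic variation has mean at most
$$\int\Big(\sum_is_i^{p_n}-1\Big)^2d\nu\ \int_0^\infty e^{-2nu}\,
\mce\sum_{J\in U(u)}|J|^{2p_n}\,du\le C_0\,n\int_0^\infty e^{-nu}du=C_0.$$
By the Paley-Zygmund inequality,
$\mcp(X(a)\ge e^{na}/2)\ge c_0:=1/(4+4C_0)$. Hence, given $U(u)$, the events
$$\big\{S_n(J)\ge|J|\,e^{n(t-u)}/2\mbox{ for infinitely many }n\big\},
\qquad J\in U(u),$$
are independent and have probability at least $c_0$.

Since $\nu$ is infinite, there is a side on which every branch has
infinitely many children in every time interval. So for rational
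$u\in\,]\sigma,t[$, infinitely many fragments of $U(u)$ lie between $I_z(u)$
and $I_{z'}(u)$. Almost surely one of the corresponding events occurs, and
the right side is at least $t-u$. We let $u\downarrow\sigma$. $\Box$

\subsection{A necessary and sufficient condition}

\begin{defi}
A fragmentation is backward deterministic if, for all $0\le u\le t$, $U(u)$
is almost surely equal to a measurable function of $U(t)$.
\end{defi}

\begin{theo}\label{class}
Consider a conservative self-similar interval fragmentation without
erosion, with index $\alpha$ and dislocation measure $\nu\neq0$.
\begin{itemize}
\item[(i)] If $\alpha\ge0$ and Hypothesis \ref{hyp} holds, there is a
measurable map which, almost surely for all $t>0$, sends $U(t)$ to the pair
formed by $t$ and $(U(u),0\le u\le t)$.
\item[(ii)] If the number of pieces is bounded under $\nu$, the
fragmentation is backward deterministic if and only if $\alpha\ge0$ and
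$\nu$ is infinite.
\end{itemize}
\end{theo}

Proof. (i) Proposition \ref{loc} and Theorem \ref{main}, or Proposition
\ref{hom}, express the numbers $t-\sigma(I,I')$ as measurable functions of
$U(t)$, by a procedure which does not involve $t$. Their supremum is $t$,
since dislocations occur at arbitrarily small times. The fragments of
$U(u)$ are then the convex hulls of the classes of fragments of $U(t)$ for
the relation ``$I=I'$ or $\sigma(I,I')>u$''.

(ii) The condition is sufficient by (i). Suppose that $\alpha<0$. By
\cite[Proposition 2]{B03}, $U(t)$ is a.s. empty for all large $t$. Choose $t$
such that $\mcp(U(t)=\emptyset)>0$. If the fragmentation were backward
deterministic, it would follow one fixed path on this event, and this path
contains a dislocation. But the probability of a dislocation at a given
time is zero.

Suppose now that $\alpha\ge0$ and that $\nu$ is finite. With positive
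probability there is exactly one dislocation before time $t$, and $U(t)$ is
its outcome. Given this event and $U(t)$, the time of the dislocation has a
density on $[0,t]$, proportional to
$\exp(-\nu(\ur)(u+(t-u)\sum_is_i^\alpha))$. So it is not a function of
$U(t)$. $\Box$

\medskip

Part (i) carries over to the associated fragmentation of compositions
$(\Gamma(t),t\ge0)$ of \cite{Bas}. By Gnedin's theorem \cite{Gnedin},
$\Gamma(t)$ determines $U(t)$ and the fragment attached to each of its
blocks. Hence it determines $\Gamma(u)$ for $u\le t$.

\subsection{Identification of the dislocation measure}

Can a single observation of $U(t)$ reveal the rates of the large
dislocations? For $\alpha>0$, the answer changes at $\alpha=\beta$.

\begin{cor}\label{sing}
Let $\alpha>0$ and $t>0$. Let $\nu\neq\nu'$ fulfill Hypothesis \ref{hyp} with
the same $q$, and suppose that they coincide outside a set $B$ which has
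finite mass for both. The two corresponding laws of $U(t)$ are mutually
singular if and only if $\kappa(\alpha)=\infty$. In particular, they are
singular for $\alpha<\beta$ and are not for $\alpha>\beta$.
\end{cor}

Proof. The two measures have the same $\beta$, and their functions $\kappa$
differ by a bounded amount on $[q,1]$. The proof of Lemma \ref{weights} uses
only $\kappa(p_n)/n\to1$ or $k_n\to1$. So the weights $f_n$ chosen for $\nu$
also satisfy that lemma for $\nu'$, with the same $\theta$. Taking a common
subsequence in Proposition \ref{loc}, we see that one map reconstructs the
past under both laws. It is therefore enough to compare the laws of the
paths on $[0,t]$.

Suppose that $\kappa(\alpha)<\infty$. Restrict the two laws to the event that
no dislocation with outcome in $B$ occurs before $t$. With respect to the law
of the fragmentation with measure $\nu\un_{B^c}$, these restrictions have
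densities $e^{-\nu(B)\cE}$ and $e^{-\nu'(B)\cE}$, where
$\cE=\int_0^t\sum_{J\in U(u)}|J|^\alpha du$. By (\ref{moment}), $\cE$ is
finite, so the laws are not singular.

Suppose that $\kappa(\alpha)=\infty$, and choose $B'\subset B$ with
$\nu(B')\neq\nu'(B')$. We work under $\nu$. Let $Q_1,Q_2,\ldots$ be the
children of the root born before $t/2$, ranked by length at birth. Hypothesis
\ref{hyp} gives $\int(1\wedge\sum_{i\ge2}s_i^{\alpha\vee q})\,d\nu=\infty$, so
$\sum_jx_{Q_j}^\alpha=\infty$ a.s. Let $D_j$ be the number of dislocations
with outcome in $B'$ on the branch $Q_j$ before $t$, and let
$\cE_j=\int_{b_{Q_j}}^t|Q_j(u)|^\alpha du\le t$. Condition on the root branch
and its dislocations. The pairs $(D_j,\cE_j)$ are then independent, and
$\mce\cE_j$ is at least a positive constant times $x_{Q_j}^\alpha$. Moreover
$\mathrm{Var}\,\cE_j\le t\,\mce\cE_j$, and $D_j-\nu(B')\cE_j$ is centered with
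variance $\nu(B')\mce\cE_j$. Kolmogorov's strong law gives
$$\frac{D_1+\cdots+D_k}{\cE_1+\cdots+\cE_k}\longrightarrow\nu(B')\quad\mbox{a.s.}$$
Under $\nu'$, the same function of the path converges to $\nu'(B')$. $\Box$

\section{Examples}

\subsection{Mass fragmentations}

Hypothesis \ref{hyp} involves only the ranked lengths. Consider a
conservative mass fragmentation without erosion, with $\alpha>0$, which
fulfills it, and let $\theta\in[0,1]$. At each dislocation, arrange the pieces
in increasing order with probability $\theta$ and in decreasing order
otherwise. This gives an interval fragmentation with coefficient $\theta$,
whose ranked lengths form the given process \cite{Bas}. By Theorem
\ref{main}, \emph{every such mass fragmentation is the time reversal of the
cluster masses of an $(\alpha+\beta,\theta)$-droplet coalescent started from a
random configuration}. A dislocation into several pieces corresponds to
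several contacts taking place at the same instant.

For instance, in the beta-splitting model of Aldous \cite{Ald}, the interval
is cut at $x$ at rate $x^b(1-x)^b\,dx$, with $b>-2$. For $\alpha\ge0$ it is
backward deterministic exactly when $b\le-1$. In that case $\beta=-1-b$,
$\kappa(\beta)=\infty$ and $\theta=1/2$.

\subsection{The Brownian fragmentation}

Let $\mathbf e$ be a standard Brownian excursion, and let $U(t)$ be the union
of the open intervals on which
$S^{(t)}(z)=\max_{y\le z}(ty-\mathbf e(y))$ is constant \cite{B00}. This
fragmentation has index $1/2$, and Basdevant \cite{Bas} showed that it cuts
$]0,1[$ at $x$ at rate $(2\pi x(1-x)^3)^{-1/2}dx$. Thus $\beta=1/2$,
$\gamma=1$ and $\theta=0$. Formula (\ref{L}) reads
$$L_t(z)=\int_0^t\inf I_z(u)\,du=S^{(t)}(z),$$
because $S^{(t)}(z)$ is convex in $t$, vanishes at $t=0$, and has a.e. as
derivative the location of the maximum. Here the conclusion can be checked
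directly: the local time gives $\mathbf e(z)=tz-S^{(t)}(z)$ on the complement
of $U(t)$, and these values determine $U(u)$ for $u\le t$.

Theorem \ref{main} shows that this property owes nothing to Brownian motion,
and that it holds for every other way of ordering the two pieces. The order
cannot be forgotten, however: after a change of time, the reversed ranked
masses form the additive coalescent, which is random. Since
$\kappa(1/2)=\infty$, this example also lies at the boundary of the singular
regime of Corollary \ref{sing}.

\subsection{Ruelle's fragmentation}

In the construction of Bertoin and Pitman \cite{BP}, the complement of
Ruelle's fragmentation at time $t<1$ is the normalized range of a stable
subordinator of index $t$. An earlier state is obtained by composition with
an independent stable subordinator, so it is not a function of the present
one. This process is inhomogeneous in time and each of its dislocations
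creates infinitely many pieces, so it falls outside our assumptions. We do
not know a necessary and sufficient condition for backward determinism
among all self-similar fragmentations with an unbounded number of pieces.

\end{document}
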